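\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[left=3.2cm,right=3.2cm,top=4cm,bottom=4cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\size}[1]{[\![#1]\!]}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\begin{document}

\title[Self-similar decay and permanence of large eddies]{Self-similar decay and permanence of large eddies for the 3D Euler equations}
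\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For Gaussian initial data with energy spectrum $k^s$, $s>-1$, we construct H\"older continuous solutions to the three-dimensional Euler equations which satisfy the local energy inequality and are homogeneous, isotropic, mixing and exactly self-similar in law. They realize the decay laws $t^{-6/5}$ of Saffman and $t^{-10/7}$ of Kolmogorov. We also show that the principle of permanence of large eddies, from which these laws are derived, holds for all homogeneous weak solutions if and only if $s\leq1$. The construction rests on a local convex integration scheme that commutes with the symmetries of the equations. In a half space, it yields the logarithmic law of the wall with any von K\'arm\'an constant.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns random solutions to the unforced incompressible Euler ($\nu=0$) and Navier--Stokes ($\nu>0$) equations on $\R^3$,
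\begin{equation}\label{eq:E}
\begin{aligned}
\partial_tu+\dv(u\otimes u)+\nabla p&=\nu\Delta u,\\
\dv u&=0,
\end{aligned}
\end{equation}
whose law is invariant under translations in space. We write $\cS_\sigma$ for the divergence-free Schwartz vector fields. Two notions of solution will be used, a wide one for the estimates and a narrow one for the constructions.

\begin{definition}\label{d:weak}
A jointly measurable, divergence-free random field $u$ on $\R^3\times(0,\infty)$, together with a random tempered distribution $u(0)$, is a homogeneous weak solution to \eqref{eq:E} provided
\begin{enumerate}
\item its law is invariant under translations in $x$;
\item the mean energy $\cE(t)=\frac12\E|u(x,t)|^2$ is finite for $t>0$ and integrable on every interval $(0,T)$;
\item for all $t>0$ and $\varphi\in\cS_\sigma$, almost surely,
\[
\langle u(t)-u(0),\varphi\rangle=\int_0^t\big(\langle u\otimes u,\nabla\varphi\rangle+\nu\langle u,\Delta\varphi\rangle\big)\dif\tau .
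\]
\end{enumerate}
\end{definition}

\begin{definition}\label{d:diss}
A dissipative Euler flow on an open subset of $\R^3\times\R$ is a continuous pair $(u,p)$ which satisfies \eqref{eq:E} with $\nu=0$ and the local energy inequality
\[
D:=-\partial_t\frac{|u|^2}2-\dv\Big(\Big(\frac{|u|^2}2+p\Big)u\Big)\geq0
\]
in the sense of distributions.
\end{definition}

The classical theory of freely decaying turbulence starts from data whose energy spectrum behaves like $k^s$ at small wave numbers, where $s>-1$. Put
\begin{equation}\label{eq:exp}
h=\frac{s+1}2,\qquad \gamma=\frac1{1+h}=\frac2{s+3},\qquad n=2h\gamma=\frac{2(s+1)}{s+3}.
\end{equation}
Eddies of size $L$ then have velocity $L^{-h}$ and turnover time $L^{1+h}$. The \emph{principle of permanence of large eddies} asserts that they do not change before that time. With $\varphi_L=L^{-3}\varphi(\cdot/L)$, a weak form of the principle is
\begin{equation}\label{eq:PLE}
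\lim_{L\to\infty}L^h\langle u(t)-u(0),\varphi_L\rangle=0\qquad\text{for all }t>0,\ \varphi\in\cS_\sigma .
\end{equation}
Together with the self-preservation hypothesis of von K\'arm\'an and Howarth \cite{KH38}, the principle predicts an integral scale $t^\gamma$ and the decay law
\begin{equation}\label{eq:law}
\cE(t)\sim t^{-n}.
\end{equation}
For $s=4$ this is the law $t^{-10/7}$ of Kolmogorov \cite{Kol41}, and for $s=2$ it is the law $t^{-6/5}$ of Saffman \cite{Saf67a,Saf67b}. Batchelor and Proudman \cite{BP56} found that the coefficient of $k^4$ is in general not conserved. For $s<4$ permanence is commonly expected. We refer to \cite[Section 7.7]{Fri95} and \cite{ET00} for these arguments and their limitations.

Precise information is available mainly for model equations. The Burgers equation with white noise data is exactly solvable \cite{Gro89,FM00}, and its decay law changes form at $s=1$, where the velocity potential becomes homogeneous \cite{GSAFT97}. Self-similar decay of a passive scalar in the Kraichnan model was analyzed in \cite{EX00}. For the Navier--Stokes equations, homogeneous solutions were constructed by Vishik and Fursikov \cite{VF88}, and self-similar families were studied by Foias and Temam \cite{FT83}.

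At infinite Reynolds number, Onsager's theory proposes to describe turbulence by weak Euler solutions obeying the local energy inequality; see \cite{DR00,Eyi24}. De Lellis and Sz\'ekelyhidi \cite{DS09,DS10} produced bounded solutions of this kind by convex integration. Their continuous solutions \cite{DS13} led to the proof of Onsager's conjecture \cite{Ise18,BDSV19}. H\"older continuous solutions with the local energy inequality are due to Isett \cite{Ise22} and De Lellis and Kwon \cite{DK22}, and the $L^3$-based theory to Giri, Kwon and Novack \cite{GKN23}.

These results concern the small scales of the flow. To our knowledge, no self-similar homogeneous and isotropic Euler solution realizing \eqref{eq:PLE} and \eqref{eq:law} has been constructed, and the range of validity of \eqref{eq:PLE} has not been determined. The situation is similar for the other classical similarity law, the logarithmic mean profile near a wall \cite{Kar30}. It can be derived formally from the symmetries of the equations \cite{Obe01}. Wall friction for Euler solutions is analyzed in \cite{QE22}, and bounded solutions with a growing turbulent layer appear in \cite{VY23}, but we know of no solution with the logarithmic profile.

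This leaves the following questions.
\begin{enumerate}
\item[(i)] Are there homogeneous, isotropic and exactly self-similar dissipative Euler flows which satisfy \eqref{eq:PLE} and \eqref{eq:law}?
\item[(ii)] For which $s$ do the equations force \eqref{eq:PLE} and forbid decay faster than \eqref{eq:law}?
\item[(iii)] Are there stationary, scale invariant dissipative Euler flows obeying the law of the wall?
\end{enumerate}

Our main tool is a convex integration scheme which commutes with translations, rotations, scalings and Galilean boosts. It also accepts unbounded data, as is necessary for Gaussian fields. We obtain both properties by making every operation local. As in \cite{DS09}, we add compactly supported plane waves solving a linear system, and as in \cite{Nas54} we treat one direction at a time. The energy flux is an additional unknown, compare \cite{GK22}, and its error is cancelled by third moments, an idea of Isett \cite{Ise22}. The obstacle to combining these devices is that a wave with velocity direction $\xi$ does a large amount of work against the remaining Reynolds stress $R$. We remove this term by taking the wave vector orthogonal to both $\xi$ and $R\xi$. The resulting scheme uses only $C^1$ bounds and needs neither transport equations nor an inverse divergence.

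\subsection{Main results}
Let $w_s$ be the centered Gaussian divergence-free field with energy spectrum $k^s$, defined in Section~\ref{s:prob}. In particular, $w_2$ is divergence-free white noise. Our first result answers question (i).

\begin{theorem}\label{t:self}
For every $s>-1$ there is a random dissipative Euler flow $(u,p)$ on $\R^3\times(0,\infty)$, locally of class $C^\vartheta$ for some $\vartheta>0$, with the following properties.
\begin{enumerate}
\item Almost surely, $u(t)\to u(0):=w_s$ in distributions as $t\downarrow0$, and $D$ is smooth and strictly positive.
\item The law of $u$ is invariant under all isometries of $\R^3$ and under the scalings
\[
u\mapsto\lambda^{\gamma-1}u(\lambda^{-\gamma}x,\lambda^{-1}t),\qquad\lambda>0,
\]
and it is mixing under translations in space.
\item All moments of $u(x,t)$ are finite, and $\cE(t)=\cE(1)t^{-n}$ with $\cE(1)>0$.
\item The limit \eqref{eq:PLE} holds in $L^2(\mathbf P)$.
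\end{enumerate}
\end{theorem}

The next two theorems address question (ii). The first needs no energy inequality, and its lower bound is uniform in the viscosity.

\begin{theorem}\label{t:perm}
Let $\nu\geq0$ and let $u$ be a homogeneous weak solution.
\begin{enumerate}
\item If $s\leq1$, then \eqref{eq:PLE} holds in $L^1(\mathbf P)$. It holds in $L^2(\mathbf P)$ if in addition $\int_0^t(\E|u(x,\tau)|^4)^{1/2}\dif\tau<\infty$.
\item Let $-1<s<1$, and suppose that $\E|\langle u(0),\varphi_L\rangle|\geq a_0L^{-h}$ for some $\varphi\in\cS_\sigma$, $a_0>0$ and all $L\geq L_0$. There is $c=c(a_0,\varphi)>0$ such that
\[
\frac1T\int_0^T\cE(t)\dif t\geq c\,T^{-n}\qquad\text{whenever }T^\gamma\geq L_0\text{ and }T^{1-n}\geq\nu .
\]
In particular, $\limsup_{t\to\infty}t^n\cE(t)>0$.
\end{enumerate}
\end{theorem}

By Theorem~\ref{t:self}, the exponent in part (2) is optimal for the Euler equations. As soon as $s>1$, permanence and the decay law both fail, even for Gaussian data and under the local energy inequality.

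\begin{theorem}\label{t:fail}
Let $s>1$ and $s'\in(1,\infty]$. There is a homogeneous, isotropic and mixing random dissipative Euler flow on $\R^3\times(0,\infty)$, with all moments of $u(x,t)$ finite, such that the following holds.
\begin{enumerate}
\item Almost surely $u(t)\to u(0):=w_s$ in distributions as $t\downarrow0$, and the limit in \eqref{eq:PLE} holds in $L^2(\mathbf P)$ for $t\leq1$.
\item If $s'=\infty$, then $u(t)=0$ for all $t\geq2$.
\item If $s'<\infty$, let $h',n'$ be the exponents \eqref{eq:exp} of $s'$. There are $c>0$ and a copy $w'$ of $w_{s'}$, independent of $w_s$, such that for $t\geq2$ and $\varphi\in\cS_\sigma$
\[
\cE(t)=c\,t^{-n'},\qquad \lim_{L\to\infty}L^{h'}\langle u(t)-w',\varphi_L\rangle=0\quad\text{in }L^2(\mathbf P).
\]
\end{enumerate}
The flow is locally H\"older continuous, except possibly at $t=2$ when $s'=\infty$.
\end{theorem}

\begin{remark}
White noise data may therefore decay according to Saffman's law, switch to Kolmogorov's law or to any exponent in $(1,2)$, or come to rest. The infinite energy of $w_s$ is not the cause. The shifted flow $u(1+\cdot)$ in Theorem~\ref{t:fail} is a homogeneous weak solution with continuous initial data, finite moments and the large eddies of $w_s$, and it violates \eqref{eq:PLE}. Thus $s\leq1$ is the exact range of permanence for the Euler equations.
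\end{remark}

Our last result answers question (iii). The friction velocity is normalized to one.

\begin{theorem}\label{t:wall}
For every $\kappa>0$ there is a locally H\"older continuous random dissipative Euler flow on $\{x_3>0\}\times\R$ with the following properties.
\begin{enumerate}
\item Almost surely, $u_3$ tends to zero as $x_3\downarrow0$, as a distribution in $(x_1,x_2,t)$.
\item The law of $u$ is invariant and mixing under translations in $(x_1,x_2,t)$. It is also invariant under
\[
u\mapsto \bar u+u\big(\lambda^{-1}(x-\bar ut),\lambda^{-1}t\big),\qquad \bar u=\kappa^{-1}(\log\lambda)e_1,\quad\lambda>0 .
\]
\item For some constant $B$,
\[
\E u_1=\frac1\kappa\log x_3+B,\qquad \E u_3=0,\qquad \E[u_1u_3]=-1,\qquad D=\frac1{\kappa x_3}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Our H\"older exponent is very small, far below the value $1/7$ reached on the torus in \cite{DK22}. We do not show that any of our solutions is a vanishing viscosity limit, nor that Theorem~\ref{t:perm} is sharp for $\nu>0$. Theorems~\ref{t:fail} and~\ref{t:wall} show that the Euler equations, the local energy inequality and the stated symmetries determine neither the decay exponent for $s>1$ nor the von K\'arm\'an constant.
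\end{remark}

\subsection*{Organization of the paper}
Section~\ref{s:pre} introduces subsolutions, symmetries and random coverings. In Section~\ref{s:ci} we state the iterative Proposition~\ref{p:it} and deduce Theorem~\ref{t:h}, which turns a random subsolution into a solution with the same symmetries. The proposition is proved in Sections~\ref{s:scheme} and~\ref{s:ind}. Theorems~\ref{t:self}, \ref{t:perm} and~\ref{t:fail} are proved in Section~\ref{s:decay}, and Theorem~\ref{t:wall} in Section~\ref{s:wall}. Appendix~\ref{a:waves} contains the localized plane waves.

\section{Preliminaries}\label{s:pre}

Points of space-time are denoted by $z=(x,t)$. The operators $\nabla$, $\dv$ and $\Delta$ act in $x$, whereas $C^1$ norms and Lipschitz constants refer to all four variables. Vectors and matrices carry the Euclidean norm.

\subsection{Subsolutions}
Let $\mathbb V=\R^3\times\R^{3\times3}_{\rm sym}\times\R^3$, with elements $U=(v,\Sigma,Q)$. For $p\in\R$ define
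\begin{equation}\label{eq:U}
\cU_p(v,R,J)=\Big(v,\ v\otimes v+R,\ \big(\tfrac12|v|^2+\tfrac12\tr R+p\big)v+Rv+J\Big).
\end{equation}
This is a bijection of $\mathbb V$. Both it and its inverse are polynomial in all variables, including $p$. If $U=\cU_p(v,R,J)$, we call $R$ the Reynolds stress and $J$ the current of $U$, and we set $K=\frac13\tr R$.

A \emph{subsolution} is a smooth pair $(U,p)$ satisfying the first two of the equations
\begin{equation}\label{eq:sub}
\dv v=0,\qquad\partial_tv+\dv\Sigma+\nabla p=0,\qquad\tfrac12\partial_t\tr\Sigma+\dv Q=-D .
\end{equation}
The third equation defines its dissipation $D$. For $R=0$ and $J=0$ we recover the Euler equations and their energy balance. Neither $p$ nor $D$ changes if we add to $U$ a solution of
\begin{equation}\label{eq:lin}
\dv v=0,\qquad\partial_tv+\dv\Sigma=0,\qquad\tfrac12\partial_t\tr\Sigma+\dv Q=0 .
\end{equation}
We call a subsolution \emph{balanced} if at every point
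\begin{equation}\label{eq:bal}
K>0,\qquad|R-K\Id|\leq c_0K,\qquad|J|\leq c_0K^{3/2}.
\end{equation}
The absolute constant $c_0$ is fixed in Section~\ref{s:par}.

\subsection{Symmetries}\label{s:sym}
Given $\ell,\tau>0$, $O\in O(3)$, $\bar u,\bar x\in\R^3$ and $\bar t\in\R$, consider the map
\[
g(x,t)=(\ell Ox+\tau t\,\bar u+\bar x,\ \tau t+\bar t),
\]
and put $V=\ell/\tau$. The pair $g(U,p)$ is defined by requiring that its velocity, stress, current and pressure at $gz$ be
\[
VOv(z)+\bar u,\qquad V^2OR(z)O^T,\qquad V^3OJ(z),\qquad V^2p(z).
\]
This action preserves \eqref{eq:bal}, and it preserves \eqref{eq:sub} with $D$ multiplied by $V^2/\tau$. It is affine in $U$. Indeed, a pure boost sends $\Sigma$ to $\Sigma+v\otimes\bar u+\bar u\otimes v+\bar u\otimes\bar u$ and $Q$ to
\[
Q+\Sigma\bar u+\tfrac12|\bar u|^2v+\big(\tfrac12\tr\Sigma+v\cdot\bar u+\tfrac12|\bar u|^2+p\big)\bar u .
\]
The linear part has constant coefficients and preserves \eqref{eq:lin}. Our perturbations will have the form $\Delta^mZ$, where $Z$ solves \eqref{eq:lin} and $m\geq1$ is a fixed integer. We let $g$ act on such a potential $Z$ by $\ell^{2m}$ times the linear part, so that the action commutes with $\Delta^m$.

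We work with one of the following two triples $(G,\Omega,z_0)$.
\begin{enumerate}
\item[(F)] \emph{Free decay.} Here $\Omega=\R^3\times(0,\infty)$ and $z_0=(0,1)$. The group $G$ consists of all $g$ with $\ell=\tau^\gamma$, $\bar u=0$ and $\bar t=0$.
\item[(W)] \emph{Wall.} Here $\Omega=\{x_3>0\}\times\R$ and $z_0=(e_3,0)$. The group $G$ consists of all $g$ with $\ell=\tau$, $O=\Id$, $\bar u=\kappa^{-1}(\log\ell)e_1$ and $\bar x_3=0$.
\end{enumerate}
In both cases $G$ acts transitively on $\Omega$, and the stabilizer of $z_0$ is a compact group of Euclidean isometries. Hence $\Omega$ carries a complete $G$-invariant Riemannian metric which is Euclidean at $z_0$. We denote its distance by $d$ and its balls by $B(z,r)$.

We say that a quantity is read \emph{in the chart} $g$ if $g^{-1}$ has been applied to it. For $z=gz_0$ we write $|\cdot|_z$ for the norm at $z_0$ in the chart $g$, and we set
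\[
\size{U}(z)=\big(|U|+|\nabla_{x,t}U|+|p|+|\nabla_{x,t}p|+K^{-1}\big)(z_0)\quad\text{in the chart }g .
\]
These numbers do not depend on the choice of $g$. If $d(gz_0,g'z_0)\leq1$, then $g^{-1}g'$ lies in a fixed compact subset of $G$. Passing between two such charts therefore changes all the bounds below by at most a constant factor.

Let $r_*\in(0,10^{-2})$ be so small that $d$ and the Euclidean distance differ by at most a factor $2$ on the Euclidean ball of radius $200r_*$ about $z_0$. We shall decrease $r_*$ later. A \emph{gauge} for an open set $\Omega'\subset\Omega$ is a function $r:\Omega\to[0,r_*]$ which is $\frac1{100}$-Lipschitz for $d$ and satisfies $\{r>0\}=\Omega'$.

\subsection{Probabilistic elements}\label{s:prob}
For $s>-1$ we let $w_s$ be the centered Gaussian tempered distribution with
\begin{equation}\label{eq:w}
\E\langle w_s,\varphi\rangle^2=\int_{\R^3}|k|^{s-2}\,\Big|\Big(\Id-\frac{k\otimes k}{|k|^2}\Big)\hat\varphi(k)\Big|^2\dif k .
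\end{equation}
Its law is invariant under isometries and under $w\mapsto\ell^{-h}w(\cdot/\ell)$. Since its spectral measure is absolutely continuous, it is mixing under translations.

By a \emph{Poisson sample} we mean a sequence of independent Poisson processes $\mathcal P_1,\mathcal P_2,\dots$ on $G$, with left Haar measure as intensity, whose points carry independent uniform marks in $[0,1]$. Its law is $G$-invariant and mixing under the translations contained in $G$. Poisson samples are always taken independent of each other and of the data.

A construction is called \emph{equivariant} if it is measurable and commutes with every $g\in G$ that preserves the domain $\Omega'$. If the law of the input is invariant or mixing under a group of such maps, then so is the law of the output. The following lemma is obtained by iterating Mat\'ern's hard-core thinning \cite{Mat86}.

\begin{lemma}\label{l:cover}
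There is an absolute constant $N$ with the following property. From a gauge $r$ for $\Omega'$ and a Poisson sample one can equivariantly select elements $g_j\in G$ and colour them with $N$ colours so that almost surely, with $z_j=g_jz_0$ and $r_j=r(z_j)>0$,
\begin{enumerate}
\item the balls $B(z_j,3r_j)$ cover $\Omega'$;
\item the balls $B(z_j,20r_j)$ form a locally finite family in $\Omega'$, and those of the same colour are disjoint;
\item if $B(z_j,20r_j)$ meets $B(z_{j'},20r_{j'})$, then $\frac23\leq r_{j'}/r_j\leq\frac32$.
\end{enumerate}
\end{lemma}

\begin{proof}
Attach to $g\in G$ the ball $B(gz_0,r(gz_0))$. For $i=1,2,\dots$ in turn, accept $g\in\mathcal P_i$ if its ball is nonempty and is disjoint from the balls of all other points of $\mathcal P_i$ and of all points accepted earlier. The accepted balls are pairwise disjoint.

The Lipschitz bound on $r$ gives (3) and $r\geq\frac45r_j$ on $B(z_j,20r_j)$. By volume comparison in the chart $g_j$, each of these enlarged balls meets at most $N-1$ others, and the family is locally finite in $\Omega'$. Give each $g_j$ the first colour not used by its neighbours with smaller marks. This is almost surely well defined, because the expected number of paths of length $k$ from a given vertex along which the marks decrease is at most $N^k/k!$. This proves (2).

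Fix a countable basis of bounded open subsets of $\Omega'$. By the Borel--Cantelli lemma, almost surely, for each set in the basis some $\mathcal P_i$ has exactly one point over its $1$-neighbourhood, and this point lies over the set itself. That point is either accepted or its ball meets an accepted ball. Hence the points $z$ with $d(z,z_j)<r(z)+r_j$ for some $j$ are dense in $\Omega'$. They satisfy $d(z,z_j)\leq2.1\,r_j$, so (1) follows from local finiteness.
\end{proof}

\section{Equivariant convex integration and results}\label{s:ci}

Throughout Sections~\ref{s:ci}--\ref{s:ind} we fix one of the triples (F), (W), an open set $\Omega'\subset\Omega$ and the integer $m$. Constants may depend on $G$ and $m$, but not on the subsolution.

\subsection{Set-up and iterative proposition}
At stage $q\geq0$ we have a balanced subsolution $(U_q,p)$ and a gauge $r_q$. The pressure is the same at all stages. The gauge plays the role of an inverse frequency, but it depends on the point and on the realization. This is why no uniform bound on the data is needed.

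\begin{proposition}\label{p:it}
There are constants $b\geq2$, $C$ and $r_*>0$ for which the following holds. Let $(U_q,p)$ be a balanced subsolution on $\Omega'$ and let $r_q$ be a gauge for $\Omega'$ with $\size{U_q}\leq r_q^{-1}$. From these and a Poisson sample one can equivariantly construct a smooth solution $Z_{q+1}$ to \eqref{eq:lin} on $\Omega'$ such that $U_{q+1}=U_q+\Delta^mZ_{q+1}$ is balanced and, for all $z\in\Omega'$,
\begin{subequations}
\begin{align}
\size{U_{q+1}}(z)&\leq r_q(z)^{-b},\label{eq:i1}\\
|K_{q+1}|_z&\leq r_q(z),\label{eq:i2}\\
|Z_{q+1}|_z&\leq r_q(z),\label{eq:i3}\\
|v_{q+1}(z)-v_q(z)|&\leq CK_q(z)^{1/2}.\label{eq:i4}
\end{align}
\end{subequations}
Moreover, $r_q^b$ is again a gauge for $\Omega'$.
\end{proposition}

\subsection{From subsolutions to solutions}
Assuming the proposition for now, we obtain the result on which all our constructions rest.

\begin{theorem}\label{t:h}
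Let $(U_0,p)$ be a balanced subsolution on $\Omega'$ with dissipation $D\geq0$. From it and a sequence of Poisson samples one can equivariantly construct $u\in C^\vartheta_{\rm loc}(\Omega')$, where $\vartheta=\vartheta(G,m)>0$, and a continuous weak solution $Z$ to \eqref{eq:lin} with the following properties. The pair $(u,p)$ is a dissipative Euler flow with dissipation $D$, and
\begin{equation}\label{eq:h}
|u-v_0|\leq CK_0^{1/2},\qquad\cU_p(u,0,0)=U_0+\Delta^mZ,\qquad|Z|_z\leq1\quad\text{on }\Omega'.
\end{equation}
\end{theorem}

\begin{proof}
Set $\rho=\min\{r_*,\size{U_0}^{-1}\}$ on $\Omega'$ and $\rho=0$ elsewhere. Then
\[
r_0(z)=\inf_{z'\in\Omega}\Big(\rho(z')+\tfrac1{100}d(z,z')\Big)
\]
is a gauge for $\Omega'$. It depends equivariantly on $(U_0,p)$ and satisfies $\size{U_0}\leq r_0^{-1}$. We apply Proposition~\ref{p:it} repeatedly with $r_q=r_0^{b^q}$, using a new Poisson sample each time. By \eqref{eq:i2} and \eqref{eq:i4},
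\begin{equation}\label{eq:inc}
|v_{q+1}-v_q|_z\leq Cr_{q-1}(z)^{1/2},\qquad q\geq1 .
\end{equation}

Every point of $\Omega'$ has a neighbourhood on which $\sigma^2\leq r_0\leq\sigma$ for some $\sigma<1$. There, by \eqref{eq:inc} and \eqref{eq:i1}, the $C^0$ and $C^1$ norms of $v_{q+1}-v_q$ are bounded by multiples of $\sigma^{b^{q-1}/2}$ and $\sigma^{-2b^{q+1}}$, respectively. By interpolation, $v_q$ converges in $C^\vartheta_{\rm loc}$ for every $\vartheta<(4b^2+1)^{-1}$. Call the limit $u$. Since $r_0(z)\leq|K_0|_z$, summing \eqref{eq:inc} and using \eqref{eq:i4} for $q=0$ gives the first bound in \eqref{eq:h}.

By \eqref{eq:i2} and \eqref{eq:bal}, $R_q$ and $J_q$ tend to zero locally uniformly. Thus $U_q\to\cU_p(u,0,0)$ locally uniformly. All the $U_q$ satisfy \eqref{eq:sub} with the same $p$ and $D$, and so does the limit. Finally, \eqref{eq:i3} shows that $Z=\sum_{q\geq1}Z_q$ converges locally uniformly and has the stated properties.
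\end{proof}

\section{Convex integration scheme}\label{s:scheme}

In this section we work in a Euclidean ball. We remove from the stress and the current their parts along one fixed direction, at a cost which is polynomial in the required accuracy.

\begin{lemma}\label{l:step}
There is $b_0=b_0(m)\geq1$ with the following property. Let $\eps\in(0,\frac12]$, let $B\subset\R^4$ be a Euclidean ball and let $\xi\in\R^3$ be a unit vector. Let $U=\cU_p(v,R,J)$ and $p$ be smooth on $B$, and let $a\geq0$ and $\mu$ be Lipschitz functions on $B$ with
\[
|\mu|\leq\tfrac18,\qquad\dist(\supp a,\partial B)\geq\eps .
\]
Suppose that the supremum norms and Lipschitz constants of $U,p,a,\mu$ are at most $\eps^{-1}$. Then there are a solution $Z\in C_c^\infty(B;\mathbb V)$ to \eqref{eq:lin} and a function $f$ with $|f|\leq8a$ such that $|Z|\leq\eps$, $\|\Delta^mZ\|_{C^1}\leq\eps^{-b_0}$ and
\begin{equation}\label{eq:step}
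\Big|\cU_p^{-1}(U+\Delta^mZ)-\big(v+f\xi,\ R-a^2\xi\otimes\xi,\ J-\tfrac38\mu a^3\xi\big)\Big|\leq\eps\quad\text{on }B .
\end{equation}
The field $Z$ depends measurably on the data.
\end{lemma}

The proof occupies the rest of this section. We put $\delta=\eps^A$, where $A\geq3$ is chosen at the end. The letter $C$ denotes constants which depend only on $m$, and in particular not on $A$. Since $\eps\leq\frac12$, multiplicative constants can be absorbed into $\eps^{-C}$.

\subsection{Profiles and cutoffs}
For $|\mu|\leq\frac12$ define
\[
\psi_\mu(\theta)=\cos\theta+\mu\cos2\theta+\sqrt{1-\mu^2}\,\sin2\theta .
\]
Then $|\psi_\mu|\leq2$, the coefficients are smooth in $\mu$, and the averages over a period are
\begin{equation}\label{eq:mom}
\overline{\psi_\mu}=0,\qquad\overline{\psi_\mu^2}=1,\qquad\overline{\psi_\mu^3}=\tfrac34\mu .
\end{equation}

Fix functions $\phi_j\geq0$, $j\in\mathbb Z^4$, supported in the cubes $\delta j+[-\frac34\delta,\frac34\delta]^4$, with Lipschitz constants at most $C/\delta$ and $\sum_j\phi_j^2=1$. We divide the indices into $16$ classes according to $j$ modulo $2$. Two cubes of the same class are at distance at least $\delta/2$. At most $16$ of the $\phi_j$ are nonzero at any point, so that $\sum_j\phi_j\leq4$ and $\sum_j\phi_j^3\geq\frac14$. We set
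\[
a_j=\phi_ja,\qquad\tilde\mu=\frac{\mu}{\sum_j\phi_j^3}\in[-\tfrac12,\tfrac12],
\]
and obtain
\begin{equation}\label{eq:sum}
\sum_ja_j^2=a^2,\qquad\tilde\mu\sum_ja_j^3=\mu a^3 .
\end{equation}

We discard the indices with $a_j\equiv0$. For the others $\delta j\in B$, and we choose, by a fixed Borel rule, a unit vector $\eta_j$ and a number $c_j$ with
\begin{equation}\label{eq:eta}
\eta_j\cdot\xi=0,\qquad\eta_j\cdot R(\delta j)\xi=0,\qquad c_j=\eta_j\cdot v(\delta j).
\end{equation}
This is possible because the space dimension is three.

\subsection{Construction of the perturbation}
We treat the classes one after another. We claim that there are smooth fields $U^0=U,U^1,\dots,U^{16}$, with $U^i=\cU_p(v^i,R^i,J^i)$, such that $|U^i|\leq\eps^{-C}$, $\|U^i\|_{C^1}\leq\delta^{-C}$ and
\begin{equation}\label{eq:claim}
(v^i,R^i,J^i)=\Big(v+\sum f_j\xi,\ R-\sum a_j^2\,\xi\otimes\xi,\ J-\tfrac38\tilde\mu\sum a_j^3\,\xi\Big)+O(\eps^{-C}\delta).
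\end{equation}
Here the sums run over the first $i$ classes, and the $f_j$ are functions with $|f_j|\leq2a_j$.

Assume that $U^i$ has been constructed and let $j$ belong to the next class. Up to the error in \eqref{eq:claim}, the earlier waves have changed $v$ and $R\xi$ only by multiples of $\xi$. The original fields $v$ and $R$ vary by at most $\eps^{-C}\delta$ on the cube. Hence \eqref{eq:eta} gives
\begin{equation}\label{eq:small}
|\eta_j\cdot v^i-c_j|+|\eta_j\cdot R^i\xi|\leq\eps^{-C}\delta\qquad\text{on }\supp a_j .
\end{equation}
Put $F(z,\theta)=a_j(z)\psi_{\tilde\mu(z)}(\theta)$. The change we wish to make is
\[
W_j(z,\theta)=\cU_p\big(v^i+F\xi,\ R^i-a_j^2\xi\otimes\xi,\ J^i-\tfrac38\tilde\mu a_j^3\xi\big)-U^i .
\]
It is a trigonometric polynomial of degree at most $6$ in $\theta$. Its coefficients are supported in $\supp a_j$, are bounded by $\eps^{-C}$ and have Lipschitz constants at most $\delta^{-C}$. Let
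\[
e=\tfrac12|v^i|^2+\tfrac12\tr R^i,\qquad\tilde e=F\,v^i\cdot\xi+\tfrac12(F^2-a_j^2).
\]
By \eqref{eq:U}, the three components of $W_j$ are
\begin{align*}
W_j^v&=F\xi,\\
W_j^\Sigma&=F(v^i\otimes\xi+\xi\otimes v^i)+(F^2-a_j^2)\xi\otimes\xi,\\
W_j^Q&=\tilde e\,v^i+(e+\tilde e+p)F\xi+FR^i\xi-a_j^2(v^i\cdot\xi)\xi-\tfrac38\tilde\mu a_j^3\xi .
\end{align*}
By \eqref{eq:mom}, $F$ and $\tilde e$ have mean zero in $\theta$, while $\tilde eF$ has mean $a_j^2(v^i\cdot\xi)+\frac38\tilde\mu a_j^3$. Therefore $W_j$ has mean zero.

Next, $W_j$ nearly satisfies the conditions for a plane wave solution to \eqref{eq:lin} with phase $\eta_j\cdot x-c_jt$. Indeed, $\eta_j\cdot\xi=0$ and $\frac12\tr W_j^\Sigma=\tilde e$, so that
\begin{align*}
\eta_j\cdot W_j^v&=0,\\
-c_jW_j^v+W_j^\Sigma\eta_j&=F\,(\eta_j\cdot v^i-c_j)\,\xi,\\
-\tfrac12c_j\tr W_j^\Sigma+\eta_j\cdot W_j^Q&=\tilde e\,(\eta_j\cdot v^i-c_j)+F\,\eta_j\cdot R^i\xi .
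\end{align*}
By \eqref{eq:small} these expressions are $O(\eps^{-C}\delta)$. We apply Lemma~\ref{l:wave} with $\Lambda=\eps^{-C}$ and $L=\delta^{-C}\geq8$, and use \eqref{eq:proj}. With $\lambda=L/\delta$, this gives a smooth solution $Z_j$ to \eqref{eq:lin}, supported within distance $\delta/8$ of $\supp a_j$, such that
\[
|Z_j|+\big|\Delta^mZ_j-W_j\big(z,\lambda(\eta_j\cdot x-c_jt)\big)\big|\leq\eps^{-C}\delta,\qquad\|\Delta^mZ_j\|_{C^1}\leq\delta^{-C}.
\]
The $Z_j$ of one class have disjoint supports in $B$. We define $U^{i+1}$ by adding all the corresponding $\Delta^mZ_j$ to $U^i$, and put $f_j(z)=F(z,\lambda(\eta_j\cdot x-c_jt))$. Since $\cU_p^{-1}$ is polynomial, \eqref{eq:claim} holds for $i+1$ as long as $\eps^{-C}\delta\leq1$.

\subsection{Choice of the mesh}
The constant $C$ has been increased a bounded number of times and does not depend on $A$. We fix $A>C+1$, so that all the errors above are at most $\eps$, and set $Z=\sum_jZ_j$ and $f=\sum_jf_j$. Then $|f|\leq2a\sum_j\phi_j\leq8a$. Estimate \eqref{eq:step} follows from \eqref{eq:claim} with $i=16$ and from \eqref{eq:sum}. The $C^1$ bound holds with $b_0=CA$. Apart from the Borel choice of $\eta_j$, each step is given by an explicit formula, so $Z$ is measurable in the data. This proves Lemma~\ref{l:step}.\qed

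\section{Inductive estimates and proof of Proposition~\ref{p:it}}\label{s:ind}

We write $r=r_q$ and take $g_j$, $z_j$, $r_j$ and the colouring from Lemma~\ref{l:cover}.

\subsection{Choice of parameters}\label{s:par}
Let $\xi_1,\dots,\xi_6$ be the vectors $(e_\alpha\pm e_\beta)/\sqrt2$, $\alpha<\beta$. The matrices $\xi_i\otimes\xi_i$ form a basis of $\R^{3\times3}_{\rm sym}$, and their sum is $2\Id$. Thus there are linear functionals $\rho_i$ with $\rho_i(\Id)=\frac12$ such that
\begin{equation}\label{eq:dec}
T=\sum_i\rho_i(T)\,\xi_i\otimes\xi_i,\qquad J=\frac12\sum_i(J\cdot\xi_i)\xi_i
\end{equation}
for all symmetric matrices $T$ and all vectors $J$. We fix $c_0\leq(100\sqrt N)^{-1}$ so small that $|T-\Id|\leq3c_0$ implies $\frac14\leq\rho_i(T)\leq1$ for all $i$. The exponents $A_k$ and $b$ below depend only on $m$. The number $r_*$ is chosen last. It is small enough to absorb all constant factors and to ensure $br_*^{b-1}\leq1$, which makes $r^b$ a gauge.

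\subsection{Amplitudes}
Define
\[
\tilde\chi_j=\min\Big\{1,\Big(4-\frac{d(\cdot,z_j)}{r_j}\Big)_+\Big\},\qquad\chi_j=\frac{\tilde\chi_j}{(\sum_{j'}\tilde\chi_{j'}^2)^{1/2}},\qquad\Theta=\sum_j\chi_j^3 .
\]
On $\Omega'$ the denominator is at least $1$, $\sum_j\chi_j^2=1$ and $\Theta\geq N^{-1/2}$.

Let $K'$ be the positive function which transforms like $K$ and satisfies $|K'|_z=c_0r(z)$. Since $\size{U_q}\leq r^{-1}$, we have $K'\leq c_0K_q$. By \eqref{eq:bal}, the matrix $T=R_q-K'\Id$ obeys $|T-K_q\Id|\leq3c_0K_q$. Hence $\frac14K_q\leq\rho_i(T)\leq K_q$ in every chart. In the chart $g_j$ we set
\[
a_{j,i}=\chi_j\,\rho_i(T)^{1/2},\qquad\mu_{j,i}=\frac43\,\frac{J_q\cdot\xi_i}{\Theta\,\rho_i(T)^{3/2}} .
\]
Then $a_{j,i}\leq K_q^{1/2}$ and $|\mu_{j,i}|\leq\frac{32}3\sqrt N\,c_0\leq\frac18$. By \eqref{eq:dec},
\begin{equation}\label{eq:cancel}
\sum_ia_{j,i}^2\,\xi_i\otimes\xi_i=\chi_j^2\,T,\qquad\sum_i\tfrac38\mu_{j,i}a_{j,i}^3\,\xi_i=\frac{\chi_j^3}{\Theta}J_q .
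\end{equation}

Let $B_j$ be the Euclidean ball of radius $10r_j$ about $z_0$ in the chart $g_j$. It corresponds to a subset of $B(z_j,20r_j)$, and $a_{j,i}$ is supported in the concentric ball of radius $8r_j$. On $B_j$, the function $K_q^{-1}$ and the $C^1$ norms of $U_q$ and $p$ are at most $C/r_j$. Consequently there is an absolute exponent $A_1\geq3$ such that the supremum norms and Lipschitz constants of $U_q,p,a_{j,i},\mu_{j,i}$ on $B_j$ are at most $r_j^{-A_1}$.

\subsection{Definition of $U_{q+1}$}
Put $A_{k+1}=(b_0+1)A_k$. We perform $6N$ rounds, one for each pair consisting of a colour and an index $i$. In round $k$, for every $j$ of the given colour, we apply Lemma~\ref{l:step} in the chart $g_j$ to the present field $U$, with
\[
B=B_j,\qquad\xi=\xi_i,\qquad a=a_{j,i},\qquad\mu=\mu_{j,i},\qquad\eps=r_j^{A_k}.
\]
We transport the resulting perturbations back by $g_j$ and add them to $U$. Within one round their supports are disjoint. The amplitudes are those computed from $U_q$ and are not updated.

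The hypotheses of Lemma~\ref{l:step} persist. Indeed, by Lemma~\ref{l:cover}(3), after $k$ rounds the $C^1$ norm of $U$ on any $B_j$ is at most
\begin{equation}\label{eq:C1}
Cr_j^{-1}+C\sum_{k'\leq k}\big(\tfrac23r_j\big)^{-b_0A_{k'}}\leq r_j^{-A_{k+1}} .
\end{equation}
Let $Z_{q+1}$ be the sum of all the potentials used. This sum is locally finite in $\Omega'$, so it is a smooth solution to \eqref{eq:lin}. The construction is equivariant, because the $g_j$ and their colours are, and the same measurable rule is applied in every chart.

\subsection{Inductive estimates}
Fix $z\in\Omega'$ and read all quantities in a chart $g$ with $gz_0=z$. The point is affected at most once in each round. The increments of $v$, $R$ and $J$ transform linearly under a change of chart, so each round contributes an error $O(r(z)^3)$ in \eqref{eq:step}. Summing \eqref{eq:cancel} over $j$, we find
\[
R_{q+1}=R_q-T+O(r^3)=c_0r\,\Id+O(r^3),\qquad J_{q+1}=J_q-J_q+O(r^3)=O(r^3).
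\]
For small $r_*$ this proves \eqref{eq:bal} for $U_{q+1}$, as well as $\frac12c_0r\leq K_{q+1}\leq r$. In particular, \eqref{eq:i2} holds. The lower bound on $K_{q+1}$ and \eqref{eq:C1} give \eqref{eq:i1} with $b=A_{6N+1}+1$. In the same way $|Z_{q+1}|\leq Cr^3\leq r$, which is \eqref{eq:i3}. Finally, since $r\leq K_q$ and $r\leq1$,
\[
|v_{q+1}-v_q|\leq48NK_q^{1/2}+Cr^3\leq CK_q^{1/2}.
\]
This inequality does not depend on the chart, so \eqref{eq:i4} follows. The proof of Proposition~\ref{p:it} is complete.\qed

\section{Freely decaying solutions}\label{s:decay}

We use the triple (F), with $\gamma$ given by \eqref{eq:exp}.

\subsection{A family of subsolutions}
Let $T\in(0,\infty]$. Let $v$ be a smooth divergence-free field on $\R^3\times(0,T)$, and let $S$ be a smooth symmetric trace-free matrix field with
\begin{equation}\label{eq:vS}
\partial_tv+\dv S=0 .
\end{equation}

\begin{lemma}\label{l:sub}
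There is an absolute constant $M$ with the following property. If $H>0$ is smooth and $H\geq M(|v|^2+|S|)$, then
\[
U_0=(v,\ H\Id+S,\ 0),\qquad p=-H
\]
is a balanced subsolution with $K_0\leq H$ and $D=-\frac32\partial_tH$.
\end{lemma}

\begin{proof}
The equations \eqref{eq:sub} follow from \eqref{eq:vS} and $\tr S=0$. By \eqref{eq:U},
\[
R_0=H\Id+S-v\otimes v,\qquad K_0=H-\tfrac13|v|^2,\qquad J_0=-\tfrac12Hv-R_0v .
\]
Thus $|R_0-K_0\Id|\leq CH/M$ and $|J_0|\leq CH^{3/2}/\sqrt M$, which gives \eqref{eq:bal} for large $M$.
\end{proof}

To obtain $D>0$ we need a majorant $H$ which decreases in time. Given a smooth function $\omega(t)>0$, we take
\begin{equation}\label{eq:H}
H(x,t)=2M\int_t^TF(x,\tau)\dif\tau,\qquad F=\Big(\omega^2+\big(\partial_t|v|^2\big)^2+|\partial_tS|^2\Big)^{1/2}.
\end{equation}
If $v$ and $S$ vanish as $t\to T$, then $H\geq M(|v|^2+|S|)$ by the fundamental theorem of calculus. In that case $D=3MF>0$.

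\subsection{Proof of Theorem~\ref{t:self}}\label{s:self}
Let $T=\infty$ and
\[
v(t)=e^{t^{2\gamma}\Delta}w_s,\qquad S=-2\gamma\,t^{2\gamma-1}(\nabla v+\nabla v^T),\qquad\omega(t)=t^{-n-1}.
\]
Then \eqref{eq:vS} holds. The law of $(v,S)$ is $G$-invariant, where $S$ transforms like a stress, because $\gamma-1=-h\gamma=-n/2$.

At $t=1$ all derivatives of $F$ are bounded by polynomials in Gaussian variables. By scaling,
\[
\|\partial_x^\alpha F(x,t)\|_{L^k(\mathbf P)}\leq C_{\alpha,k}\,t^{-n-1-\gamma|\alpha|}\qquad\text{for all }\alpha\text{ and }k<\infty .
\]
Since $n>0$, the Sobolev embedding shows that the integral in \eqref{eq:H} converges almost surely in $C^\infty_{\rm loc}$. Hence $H$ is smooth and has moments of all orders. At each fixed $x$, both $v$ and $S$ tend to zero in $L^2(\mathbf P)$ as $t\to\infty$. Therefore $H\geq M(|v|^2+|S|)$ holds almost surely at each fixed point, and then everywhere by continuity. Lemma~\ref{l:sub} gives a balanced subsolution which is an equivariant function of $w_s$.

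We apply Theorem~\ref{t:h} with $\Omega'=\Omega$ and $2m>h$. The resulting flow is an equivariant function of $w_s$ and the Poisson samples. A product of mixing systems is mixing, so (2) follows. The bound $|u|\leq|v|+CH^{1/2}$ gives the moments in (3).

The first two components of \eqref{eq:h} yield, for every $t>0$,
\begin{equation}\label{eq:uv}
u=v+\Delta^mZ^v,\qquad|u|^2=3H+\Delta^m\tr Z^\Sigma,\qquad|Z^v(x,t)|\leq t^{\gamma(2m-h)} .
\end{equation}
The field $Z(\cdot,t)$ is bounded and homogeneous, so its expectation does not depend on $x$. Consequently
\begin{equation}\label{eq:EH}
\cE(t)=\tfrac32\E H(x,t),
\end{equation}
and this is a positive multiple of $t^{-n}$. This proves (3). As $t\downarrow0$, we have $v(t)\to w_s$ and $Z^v(t)\to0$ uniformly, which proves (1).

Since the first moments of $u(t)$ and $v(t)$ are bounded in $x$, the first identity in \eqref{eq:uv} may be tested with Schwartz functions. For fixed $t$ it gives $|\langle u(t)-v(t),\varphi_L\rangle|\leq CL^{-2m}$. Moreover, \eqref{eq:w} and $1-e^{-y}\leq y$ give
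\[
\|\langle v(t)-w_s,\varphi_L\rangle\|_{L^2(\mathbf P)}\leq CL^{-h-2}.
\]
These two bounds prove (4).\qed

The moment bounds on $u$ and $p$ also allow us to test the equation with any $\varphi\in\cS_\sigma$. Hence $u(t_0+\cdot)$ is a homogeneous weak solution for every $t_0>0$. If $s<1$, then $n<1$, and the same is true for $t_0=0$.

\subsection{Proof of Theorem~\ref{t:perm}}
Let $Y=\int_0^tu\otimes u\dif\tau$. This is a homogeneous field with finite first moment. By Definition~\ref{d:weak},
\begin{equation}\label{eq:test}
\langle u(t)-u(0),\varphi_L\rangle=\frac1L\langle Y,(\nabla\varphi)_L\rangle+\frac\nu{L^2}\int_0^t\langle u,(\Delta\varphi)_L\rangle\dif\tau .
\end{equation}
The function $\nabla\varphi$ has integral zero. By the mean ergodic theorem, $\langle Y,(\nabla\varphi)_L\rangle$ therefore tends to zero in $L^1(\mathbf P)$, and in $L^2(\mathbf P)$ if $Y$ has a finite second moment. The last term in \eqref{eq:test} is $O(L^{-2})$ in $L^2(\mathbf P)$. Thus the left hand side is $o(L^{-1})$. Since $s\leq1$ means $h\leq1$, part (1) follows.

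Part (2) is a time-averaged bound in the spirit of Kohn and Otto \cite{KO02}. Put $I=\int_0^T\cE(t)\dif t$ and $L=T^\gamma$. Then
\[
T^{1-n}=L^{1-h}=L^2/T,\qquad T^{-n}=L^{-2h},
\]
and our assumptions on $T$ read $L\geq L_0$ and $\nu T\leq L^2$. Suppose that $I\leq c_1T^{1-n}$, where $c_1\leq1$. For $t\leq T$, \eqref{eq:test} and the Cauchy--Schwarz inequality give
\[
\E|\langle u(t)-u(0),\varphi_L\rangle|\leq C_\varphi\Big(\frac IL+\frac{\nu\sqrt{TI}}{L^2}\Big)\leq2C_\varphi\sqrt{c_1}\,L^{-h}.
\]
We fix $c_1$ so that $2C_\varphi\sqrt{c_1}\leq a_0/2$. Then for all $t\leq T$
\[
\|\varphi\|_{L^1}\sqrt{2\cE(t)}\geq\E|\langle u(t),\varphi_L\rangle|\geq\tfrac12a_0L^{-h}.
\]
Hence $I\geq c_2T^{1-n}$ with $c_2=a_0^2/(8\|\varphi\|_{L^1}^2)$. In every case, $I\geq\min\{c_1,c_2\}T^{1-n}$. Since $n<1$, this is incompatible with $\cE(t)=o(t^{-n})$.\qed

\subsection{Proof of Theorem~\ref{t:fail}}
For $s>1$ the function $|k|^{s-4}$ is locally integrable on $\R^3$. Hence
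\[
\Psi=\Delta^{-1}(\nabla w_s+\nabla w_s^T)
\]
is a well-defined homogeneous, isotropic and mixing Gaussian distribution. It is symmetric and trace-free, and $\dv\Psi=w_s$. If $s'<\infty$, we define $\Psi'$ in the same way from an independent copy $w'$ of $w_{s'}$, and let $\gamma'$ be the corresponding exponent.

Let $\chi:\R\to[0,1]$ be smooth, with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. We set
\[
\Phi(t)=\chi(t)\,e^{t^{2\gamma}\Delta}\Psi+(1-\chi(t))\,e^{t^{2\gamma'}\Delta}\Psi',\qquad v=\dv\Phi,\qquad S=-\partial_t\Phi,
\]
omitting the second term of $\Phi$ if $s'=\infty$. Then $v$ is divergence-free and \eqref{eq:vS} holds. For $t\leq1$, the pair $(v,S)$ is the one used in Section~\ref{s:self}.

Suppose first that $s'<\infty$. In \eqref{eq:H} we take $T=\infty$ and $\omega=\chi t^{-n-1}+(1-\chi)t^{-n'-1}$. For $t\geq2$ the triple $(v,S,H)$ is exactly the one built in Section~\ref{s:self} from $w'$. It follows that $H$ is smooth, has all moments and satisfies the hypothesis of Lemma~\ref{l:sub}. We apply Theorem~\ref{t:h} with $2m>\max\{h,h'\}$. The law of the subsolution is invariant under isometries and mixing under translations, and hence so is the law of $u$. The relations \eqref{eq:uv} and \eqref{eq:EH} remain valid. As in Section~\ref{s:self}, they give (1) for $t\leq1$ and (3) for $t\geq2$.

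If $s'=\infty$, we take $T=2$ and $\omega=t^{-n-1}$, and apply Theorem~\ref{t:h} on $\Omega'=\R^3\times(0,2)$ with $2m>h$. Part (1) follows as before. As $t\uparrow2$, both $v$ and $H$ tend to zero locally uniformly. Since $|u|\leq|v|+CH^{1/2}$ and $p=-H$, the extension of $(u,p)$ by zero is continuous. The momentum and energy balances therefore acquire no term supported on $\{t=2\}$. The extension is a dissipative Euler flow with $D=3MF\,\mathbf 1_{\{t<2\}}$, and (2) holds.\qed

\section{Stationary solutions near a wall}\label{s:wall}

\begin{proof}[Proof of Theorem~\ref{t:wall}]
We use the triple (W) and $m=1$. Let $U_0=\cU_p(v_0,R_0,0)$, where
\[
v_0=\frac{\log x_3}\kappa\,e_1,\qquad R_0=\frac2{c_0}\Id-(e_1\otimes e_3+e_3\otimes e_1),\qquad p=0 .
\]
This is a $G$-invariant balanced subsolution. It depends only on $x_3$, and its dissipation is
\[
D=-\partial_3(R_0v_0)_3=\frac1{\kappa x_3}.
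\]
Theorem~\ref{t:h} gives a dissipative Euler flow with this dissipation. It is an equivariant function of the Poisson samples alone, which proves (2). By \eqref{eq:h} and the transformation rules of Section~\ref{s:sym}, the field $u-v_0$ is bounded and
\begin{equation}\label{eq:Zw}
|Z^v|\leq x_3^2,\qquad|Z^\Sigma|\leq Cx_3^2(1+|\log x_3|).
\end{equation}

The function $\E(u-v_0)$ is $G$-invariant and therefore constant. This gives the logarithmic profile. The field $\E Z$ depends only on $x_3$ and solves \eqref{eq:lin}, so $\E Z^v_3$ and $\E Z^\Sigma_{13}$ are constant. By \eqref{eq:Zw} both are zero. Taking expectations in \eqref{eq:h}, we obtain $\E u_3=0$ and $\E[u_1u_3]=(R_0)_{13}=-1$. This proves (3).

It remains to prove (1). Write $x'=(x_1,x_2)$, fix a test function $\phi(x',t)$ and set
\[
\alpha(y)=\int u_3(x',y,t)\,\phi\dif x'\dif t,\qquad\beta(y)=\int Z^v_3(x',y,t)\,\phi\dif x'\dif t .
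\]
Since $u-v_0$ is bounded and divergence-free, $\alpha$ is Lipschitz and has a limit $\alpha(0)$ as $y\downarrow0$. Since $Z^v$ is divergence-free, \eqref{eq:Zw} gives $\beta'=O(y^2)$ and $\beta(0+)=0$, so that $\beta=O(y^3)$. On the other hand, $u_3=\Delta Z^v_3$ implies $\beta''=\alpha+O(y^2)$. Integrating twice, we get $\beta=\frac12\alpha(0)y^2+O(y^3)$. Hence $\alpha(0)=0$.
\end{proof}

\appendix
\section{Localized plane waves}\label{a:waves}

Following \cite{DS09,DS10}, we localize plane waves by means of a potential. The function $Ue^{i(k\cdot x+\omega t)}$, with $U=(v,\Sigma,Q)$, solves \eqref{eq:lin} if and only if
\[
\mathcal L(k,\omega)U:=\big(k\cdot v,\ \omega v+\Sigma k,\ \tfrac12\omega\tr\Sigma+k\cdot Q\big)=0 .
\]
For $k\neq0$ we define $\Pi(k,\omega)U=(\tilde v,\tilde\Sigma,\tilde Q)$ by
\begin{align*}
\tilde v&=v-\frac{k\cdot v}{|k|^2}\,k,\qquad\zeta=\omega\tilde v+\Sigma k,\\
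\tilde\Sigma&=\Sigma-\frac{\zeta\otimes k+k\otimes\zeta}{|k|^2}+\frac{\zeta\cdot k}{|k|^4}\,k\otimes k,\\
\tilde Q&=Q-\frac{\frac12\omega\tr\tilde\Sigma+k\cdot Q}{|k|^2}\,k .
\end{align*}
Then $k\cdot\tilde v=0$ and $\tilde\Sigma k=\Sigma k-\zeta=-\omega\tilde v$, and the last line gives the third condition. Thus $\mathcal L\Pi=0$. The same formulas show that for $|\eta|=1$
\begin{equation}\label{eq:proj}
|\Pi(\eta,-c)U-U|\leq C(1+|c|)^2\,|\mathcal L(\eta,-c)U| .
\end{equation}
The matrix $P(k,\omega)=|k|^8\Pi(k,\omega)$ is a homogeneous polynomial of degree $8$, and $\mathcal LP=0$. Hence the operator $P(\nabla,\partial_t)$ maps every smooth $\mathbb V$-valued field to a solution of \eqref{eq:lin}.

\begin{lemma}\label{l:wave}
Let $\Lambda\geq2$, $L\geq1$, $\delta\in(0,1]$, $|\eta|=1$ and $|c|\leq\Lambda$. Let
\[
W(z,\theta)=\sum_{1\leq|l|\leq6}W_l(z)e^{il\theta}
\]
take values in $\mathbb V$, and suppose that the $W_l$ are bounded by $\Lambda$, $L$-Lipschitz and supported in a compact set $X$. Put $\lambda=L/\delta$. Then there is a smooth solution $Z$ to \eqref{eq:lin}, supported within distance $1/\lambda$ of $X$, such that
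\[
|Z|+\big|\Delta^mZ-\Pi(\eta,-c)W\big(z,\lambda(\eta\cdot x-ct)\big)\big|\leq\Lambda^C\delta,\qquad\|\Delta^mZ\|_{C^1}\leq\Lambda^C\lambda,
\]
where $C$ depends only on $m$.
\end{lemma}

\begin{proof}
Let $\tilde W_l$ be the mollification of $W_l$ at scale $1/\lambda$ with a fixed kernel. Then $|\tilde W_l-W_l|\leq\delta$ and $|\nabla_{x,t}^j\tilde W_l|\leq C_j\delta\lambda^j$ for $j\geq1$. Define
\[
Z=\sum_l(il\lambda)^{-8-2m}\,P(\nabla,\partial_t)\Big(\tilde W_l\,e^{il\lambda(\eta\cdot x-ct)}\Big).
\]
This field is real, solves \eqref{eq:lin} and has the required support. We expand $\Delta^mZ$ by the Leibniz rule. The terms in which all $8+2m$ derivatives fall on the exponential add up to
\[
\sum_l\Pi(\eta,-c)\tilde W_l\,e^{il\lambda(\eta\cdot x-ct)} .
\]
Every other term contains a derivative of some $\tilde W_l$ and is bounded by $\Lambda^C\delta$. The same expansion gives $|Z|\leq\Lambda^C\lambda^{-2m}\leq\Lambda^C\delta$ and the $C^1$ bound.
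\end{proof}

\end{document}
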